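\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\toD}{\stackrel{D}{\longrightarrow}}
\newcommand{\eqD}{\stackrel{D}{=}}

\begin{document}

\title{A short proof of Poisson-Dirichlet statistics\\ in the inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Jatuviriyapornchai, Chleboun and Grosskinsky that cluster sizes in the stationary inclusion process on $L$ sites converge to the Poisson-Dirichlet distribution when the diffusion parameter is of order $1/L$. By removing one particle at a time, we show that a size-biased occupation number is a waiting time for independent coin tosses, plus a remainder whose mean is at most the density. The limit is then read off from a harmonic sum. No partition function, Gamma or Beta integral, or limit theorem for urns is needed. The same identity gives a finite-size error bound that is uniform in the diffusion parameter, and covers the other two condensing regimes.
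\end{abstract}

\section{Introduction}

The inclusion process \cite{GKR07} is a stochastic particle system in which particles diffuse at a rate $d$ and also attract each other. For small $d$ the attraction dominates, and the particles condense on a small fraction of the lattice \cite{GRV11}. Jatuviriyapornchai, Chleboun and Grosskinsky \cite{JCG20} determined the stationary structure of this condensed phase for $N$ particles on $L$ sites in the thermodynamic limit. Their main theorem concerns the scaling $dL\to\alpha\in(0,\infty)$. It states that the mass fractions of the clusters converge to the Poisson-Dirichlet distribution PD($\alpha$) when listed in decreasing order, and to the GEM($\alpha$) distribution when listed in size-biased order.

Several routes to this limit are known. The proof in \cite{JCG20} expresses size-biased marginals through partition functions and applies asymptotics of the Gamma function. Split-merge dynamics were used in \cite{CGG22} to treat more general stationary weights for $\alpha\leq 1$, a dynamic version of the limit was established in \cite{CGG24}, and Stein's method gives error bounds for polynomial test functions \cite{Gan25}. Other size-dependent weights have recently been analysed in \cite{BCGJ26}, again through ratios of partition functions. The shortest arguments we know of are classical, and start by recognizing the stationary measure as the law of a P\'olya urn. One then either writes it as a Dirichlet mixture and invokes Kingman's limit theorem \cite{Kin75}, or uses exchangeability to identify beta-binomial laws for the size-biased marginals and computes their limits (see \cite[Chapter 3]{Pit06} and \cite{Feng10}).

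The aim of this note is a proof that needs less. We never compute the law of a size-biased occupation number. Instead we split off a small remainder, of which only the mean is used, and what is left has a distribution function given by a single product. The splitting follows from the ratio of two consecutive stationary weights, which is the only property of the model that enters besides the product form.

The ideas behind this splitting have classical origins. Reading the P\'olya rule as a mixture of a size-biased and a uniform choice goes back to Blackwell and MacQueen \cite{BM73}. The coins we obtain are those of the Feller coupling for the cycles of random permutations \cite{Fel45,ABT92}, whose connection with GEM approximation is developed in \cite{ABT06}. Our identity can also be seen as a finite-particle relative of Sethuraman's distributional equation for the Dirichlet process \cite{Set94}. Size-biased sampling as a tool for this model is taken from \cite{JCG20}. What we add is the exact decomposition in Proposition \ref{prop:key} and its use for the inclusion process, and none of the results just mentioned is assumed in the proofs.

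Section \ref{sec:setting} fixes the notation. The complete proof of the main theorem is contained in Sections \ref{sec:key} and \ref{sec:gem}. In Section \ref{sec:finite} we derive an error bound and the other scaling regimes from the same decomposition, and in Section \ref{sec:dis} we compare the argument with earlier ones.

\section{Mathematical setting\label{sec:setting}}

\subsection{The inclusion process}

Let $\Lambda=\{1,\ldots,L\}$, and let $E_{L,N}$ be the set of configurations $\eta\in\N_0^\Lambda$ with $\sum_x\eta_x=N$. A particle jumps from $x$ to $y$ at rate $p(x,y)\,\eta_x(d+\eta_y)$, where $d>0$ and $p$ is an irreducible kernel that is symmetric or, more generally, satisfies $\sum_xp(x,y)=\sum_xp(y,x)$ for all $y$. The stationary distribution on $E_{L,N}$ has product form \cite{Coc85,GRV11},
\begin{equation}\label{weights}
\pi_{L,N}[\eta]\ \propto\ \prod_{x\in\Lambda}w(\eta_x)\ ,\qquad w(0)=1\ ,\quad (m+1)\,w(m+1)=(m+d)\,w(m)\ .
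\end{equation}
These are the weights $w(m)=\Gamma(m+d)/(m!\,\Gamma(d))$ of \cite{JCG20}, and all results below are statements about the measures \eqref{weights}. By symmetry, each site has mean occupation $N/L$. We suppress $d$ in the notation $\pi_{L,N}$ and write
\[
\theta:=dL\ .
\]
The thermodynamic limit is $L,N\to\infty$ with $N/L\to\rho\in[0,\infty)$, where $d$ may vary with the system size.

\subsection{Size-biased sampling}

\begin{defn}
Given $\eta\in E_{L,N}$, list sites one after another, each time choosing the site of a uniformly random particle among those on unlisted sites. The occupation numbers in this order, followed by zeros once no particles are left, form the \textbf{size-biased permutation} $\tilde\eta=(\tilde\eta_1,\tilde\eta_2,\ldots)$. The occupation numbers in decreasing order, followed by zeros, are denoted by $\hat\eta$.
\end{defn}

Let $N_0=N$, and let $N_k=N-\tilde\eta_1-\ldots-\tilde\eta_k$ be the number of particles left after $k$ choices. The probability of these choices depends on $\eta$ only through the occupation numbers of the chosen sites. Given the chosen sites and their occupation numbers, the product form \eqref{weights} therefore implies that the other sites have law $\pi_{L-k,N_k}$. Hence for $0\leq k<L$
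\begin{equation}\label{restart}
\P\big[\tilde\eta_{k+1}\in\cdot\,\big|\,N_0,\ldots,N_k\big]=\pi_{L-k,N_k}\big[\tilde\eta_1\in\cdot\,\big]\ .
\end{equation}

\subsection{The limit distributions}

Let $\Delta$ be the set of non-negative sequences with sum $1$. It carries the product topology, so that convergence in distribution on $\Delta$ means convergence of finite marginals. For $\alpha>0$ let $W_1,W_2,\ldots$ be independent with $\P[W_i\leq x]=x^\alpha$ for $x\in[0,1]$, which says that $1-W_i$ is Beta$(1,\alpha)$ distributed, and set
\begin{equation}\label{gem}
V_k=W_1\cdots W_{k-1}(1-W_k)\ ,\quad k\geq 1\ .
\end{equation}
The remaining mass $1-V_1-\ldots-V_k=W_1\cdots W_k$ has mean $(\alpha/(1+\alpha))^k\to 0$, so $V\in\Delta$ almost surely. As in \cite{JCG20}, \textbf{GEM($\boldsymbol\alpha$)} is defined as the law of $V$, and \textbf{PD($\boldsymbol\alpha$)} as the law of its decreasing rearrangement $\hat V$.

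\section{The Poisson-Dirichlet limit\label{sec:main}}

\subsection{Removing one particle at a time\label{sec:key}}

The following decomposition is exact for all values of the parameters.

\begin{prop}\label{prop:key}
Let $L,N\geq 1$ and $d>0$. Let $M\in\{0,\ldots,N-1\}$ have distribution
\begin{equation}\label{M}
\P[M<m]=\prod_{n=m}^{N-1}\frac{n}{n+\theta}\ ,\quad 0\leq m\leq N\ ,
\end{equation}
and given $M$, let $Y$ have the law of $\eta_1$ under $\pi_{L,M}$. Then under $\pi_{L,N}$
\begin{equation}\label{key}
\tilde\eta_1\eqD N-M+Y\ ,\qquad\mbox{where}\quad 0\leq Y\leq M\quad\mbox{and}\quad\E[Y]\leq N/L\ .
\end{equation}
\end{prop}

\begin{proof}
For $n\geq 0$, sample a configuration from $\pi_{L,n+1}$ and remove a uniformly chosen particle. If it was on site $x$ and leaves behind $\zeta\in E_{L,n}$, then $\tilde\eta_1=1+\zeta_x$. Writing $e_x$ for a single particle at $x$, the outcome $(\zeta,x)$ has probability
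\[
\frac{\zeta_x+1}{n+1}\,\pi_{L,n+1}[\zeta+e_x]=c\,(\zeta_x+d)\,\pi_{L,n}[\zeta]
\]
by \eqref{weights}, where $c$ does not depend on $(\zeta,x)$. Summing over $x$ and $\zeta$ gives $c=1/(n+\theta)$. So $\zeta$ has law $\pi_{L,n}$, and given $\zeta$ the site is $x$ with probability
\begin{equation}\label{mix}
\frac{\zeta_x+d}{n+\theta}=\frac{n}{n+\theta}\cdot\frac{\zeta_x}{n}+\frac{\theta}{n+\theta}\cdot\frac1L\ ,
\end{equation}
the first term being absent for $n=0$. In other words, a coin independent of $\zeta$ decides whether $x$ is a size-biased or a uniform site of $\zeta$. If $B_n$ and $Y_n$ have the laws of $\tilde\eta_1$ and $\eta_1$ under $\pi_{L,n}$, this reads
\[
B_{n+1}\eqD\begin{cases}1+B_n&\mbox{with probability }n/(n+\theta)\ ,\\ 1+Y_n&\mbox{with probability }\theta/(n+\theta)\ .\end{cases}
\]
Apply this for $n=N-1,N-2,\ldots$ with independent coins, and stop at the first value $n=M$ for which the second case occurs, at the latest at $n=0$. Then $M$ has law \eqref{M}. Each of the $N-M$ steps contributes one particle, so $B_N\eqD N-M+Y_M$. Finally, $\E[Y\,|\,M]=M/L\leq N/L$.
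\end{proof}

\subsection{GEM scaling limit\label{sec:gem}}

We now prove \cite[Theorem 1]{JCG20}. The assumption $N/L\to\rho$ made there is not needed.

\begin{thm}\label{thm1}
Let $L,N\to\infty$ and $dL\to\alpha\in(0,\infty)$. Then under $\pi_{L,N}$
\[
\frac1N\,\tilde\eta\toD\mathrm{GEM}(\alpha)\qquad\mbox{and}\qquad\frac1N\,\hat\eta\toD\mathrm{PD}(\alpha)\ .
\]
In particular, this holds in the thermodynamic limit at every density.
\end{thm}

\begin{proof}
\emph{The first cluster.} For $x\in(0,1)$ and $m=\lceil xN\rceil$, \eqref{M} gives
\[
-\log\P[M<xN]=\sum_{n=m}^{N-1}\log\Big(1+\frac\theta n\Big)=\theta\sum_{n=m}^{N-1}\frac1n+O\Big(\frac{\theta^2}{m}\Big)\to\alpha\log\frac1x\ ,
\]
so $M/N\toD W_1$. By \eqref{key} we have $N_1\eqD M-Y$ with $\E[Y/N]\leq 1/L\to0$, and therefore
\begin{equation}\label{first}
\pi_{L,N}[N_1\leq xN]\to x^\alpha\quad\mbox{along every sequence with }L,N\to\infty,\ dL\to\alpha\ .
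\end{equation}

\emph{Later clusters.} We show by induction that $(N_i/N_{i-1})_{i\leq k}\toD(W_i)_{i\leq k}$, with $0/0:=0$. The case $k=1$ is \eqref{first}. If the claim holds for $k$, then $N_k/N\toD W_1\cdots W_k>0$, so $N_k\to\infty$ in probability. Since also $d(L-k)\to\alpha$, \eqref{restart} and \eqref{first} give
\[
\P\big[N_{k+1}\leq xN_k\,\big|\,N_0,\ldots,N_k\big]\to x^\alpha\quad\mbox{in probability}\ .
\]
Multiplying by the indicator of $\{N_i\leq x_iN_{i-1}\mbox{ for all }i\leq k\}$ and taking expectations proves the claim for $k+1$. As $\tilde\eta_k=N_{k-1}-N_k$, comparison with \eqref{gem} shows that $\tilde\eta/N\toD V$.

\emph{Ordering.} For $u,v\in\Delta$ we have
\[
\sup_i|\hat u_i-\hat v_i|\leq\sup_i|u_i-v_i|\leq\sum_i|u_i-v_i|=2\sum_i(v_i-u_i)^+\ .
\]
The first inequality holds because an entrywise bound $u_i\leq v_i+\epsilon$ is preserved by ordering both sequences, and the equality holds because both sum to $1$. If $u\to v$ coordinatewise, the right-hand side vanishes by dominated convergence. So ordering is a continuous map on $\Delta$, and $\hat\eta/N\toD\hat V$.
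\end{proof}

The last two steps are routine, and the continuity of ordering is due to Donnelly and Joyce \cite{DJ89}. We have included them so that the proof is self-contained.

\section{Finite-size bounds and other scaling regimes\label{sec:finite}}

This section is not needed for Theorem \ref{thm1}. It shows that Proposition \ref{prop:key} also covers the regimes $dL\to\infty$ and $dL\log L\to0$, which are treated by separate computations in \cite{JCG20}.

\subsection{A bound uniform in the diffusion parameter}

Bounding the harmonic sum instead of taking its limit gives the following result.

\begin{prop}\label{prop:bound}
For all $L,N\geq1$ and $d>0$ there is a coupling of $\tilde\eta$ under $\pi_{L,N}$ with $V\sim\mathrm{GEM}(dL)$ such that
\begin{equation}\label{bound}
\E\,\Big|\sum_{i=1}^k\tilde\eta_i-N\sum_{i=1}^kV_i\Big|\leq 2k+k^2\,\frac NL\quad\mbox{for all }1\leq k\leq L\ .
\end{equation}
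\end{prop}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be independent exponential variables with mean $1$. Define $V$ by \eqref{gem} with $W_i=e^{-\xi_i/\theta}$, so that $V\sim\mathrm{GEM}(\theta)$. We construct $N_1,\ldots,N_L$ in turn. At step $i$ write $n=N_{i-1}$, $t=d(L-i+1)$ and $W=e^{-\xi_i/t}$. If $n=0$ set $N_i=0$. Otherwise let
\[
F(m)=\prod_{j=m+1}^{n-1}\frac{j}{j+t}\quad(0\leq m<n)\qquad\mbox{and}\qquad M=\min\big\{m\geq0:F(m)\geq W^t\big\}\ .
\]
Since $W^t=e^{-\xi_i}$ is uniform and independent of the earlier steps, $M$ has law \eqref{M} with parameters $n,t$ in place of $N,\theta$. Using independent randomness, draw $Y$ with the law of $\eta_1$ under $\pi_{L-i+1,M}$, and set $N_i=M-Y$. By \eqref{restart} and Proposition \ref{prop:key}, the sequence $(N_i)$ has the correct law.

From $t/(j+t)\leq\log(1+t/j)\leq t/j$ and comparison of sums with integrals we get
\[
\Big(\frac mn\Big)^t\leq F(m)\leq\Big(\frac{m+1+t}{n+t}\Big)^t\ .
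\]
The upper bound at $m=M$ gives $M\geq nW-1-t(1-W)\geq nW-1-\xi_i$. The lower bound at $m=M-1$ gives $M\leq nW+1$, which is trivial if $M=0$. Hence $\E|M-nW|\leq2$. Moreover $W\leq W_i$, and
\[
\E[Y]\leq\frac{N}{L-i+1}\leq\frac{iN}{L}\ ,\qquad\E[W_i-W]=\frac{\theta}{1+\theta}-\frac{t}{1+t}\leq\frac{\theta-t}{\theta}=\frac{i-1}{L}\ .
\]
Together these estimates give $\E|N_i-W_iN_{i-1}|\leq2+(2i-1)N/L$. Since $W_i\leq1$,
\[
|N_k-NW_1\cdots W_k|\leq\sum_{i=1}^k|N_i-W_iN_{i-1}|\ ,
\]
and taking expectations proves \eqref{bound}.
\end{proof}

So at bounded density, any fixed number of size-biased clusters agree with $N$ times a GEM($dL$) partition up to $O(1)$ particles on average, however $d$ scales.

\subsection{Intermediate scales and complete condensation}

The two statements below are Theorem 2 and Proposition 2 of \cite{JCG20}.

\begin{cor}
Consider the thermodynamic limit $N/L\to\rho$.
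\begin{enumerate}
\item If $\rho>0$, $d\to0$ and $dL\to\infty$, then for each fixed $k$ the vector $d(\tilde\eta_1,\ldots,\tilde\eta_k)$ converges in distribution to $k$ independent exponential variables with mean $\rho$.
\item If $dL\log L\to0$, then $\pi_{L,N}[\max_x\eta_x=N]\to1$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, \eqref{bound} implies $\E|d\tilde\eta_i-dNV_i|=O(d)\to0$ for each fixed $i$. In the notation of the previous proof,
\[
dNV_i=\frac NL\,e^{-(\xi_1+\ldots+\xi_{i-1})/\theta}\;\theta\big(1-e^{-\xi_i/\theta}\big)\to\rho\,\xi_i\quad\mbox{as }\theta\to\infty\ .
\]
In the second case, note that $M=0$ forces $Y=0$ in \eqref{key}. Since $N=O(L)$,
\[
\pi_{L,N}[\tilde\eta_1=N]\geq\P[M=0]=\prod_{n=1}^{N-1}\Big(1+\frac\theta n\Big)^{-1}\geq e^{-\theta(1+\log N)}\to1\ .\qedhere
\]
\end{proof}

\section{Discussion\label{sec:dis}}

\subsection{Summary}

Up to a remainder with mean at most $N/L$, a size-biased cluster grows by one particle per coin toss until a coin with success probability $\theta/(n+\theta)$ stops it. The waiting time $N-M$ has the law of the first cycle length in the Feller coupling for Ewens permutations with parameter $\theta$ \cite{ABT92}, and it depends on $d$ and $L$ only through their product. This explains the three condensing regimes. For $\theta\log N\to0$ all $N$ particles are collected before the process stops. For $\theta\to\alpha$ it stops after a macroscopic fraction of them. For $\theta\to\infty$ and $d\to0$ the relevant coins all have success probability close to $d/\rho$, and the waiting time is asymptotically exponential.

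\subsection{Comparison with other proofs}

The proof in \cite{JCG20} uses a closed form for the partition function, a formula for $k$-site size-biased marginals, asymptotics of ratios of Gamma functions, and a passage from pointwise limits of probabilities to convergence in distribution. The Dirichlet mixture argument needs the Dirichlet integral and a law of large numbers, and leaves most of the work to Kingman's theorem. The urn argument is closest to ours. It represents $\pi_{L,N}$ by an exchangeable sequence of labelled particles, and deduces that $\tilde\eta_1-1$ is beta-binomial with $N-1$ trials and parameters $1+d$ and $\theta-d$. The limit of this law must then be found, from its Beta mixture representation, from Stirling's formula, or by computing all of its moments. In the present proof, the identification of the law and of its limit are replaced by the identity \eqref{mix}, one first moment and one harmonic sum. The induction over clusters and the ordering step are needed in the urn argument as well.

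The simplification relies on the factor $m+d$ in \eqref{weights} being affine in $m$, which makes the coin in \eqref{mix} independent of the configuration. It therefore does not replace the methods of \cite{CGG22,BCGJ26} for more general weights. Nor does it give pointwise asymptotics of the probabilities, which are not part of Theorem \ref{thm1} but are used for the large deviation results in \cite{JCG20}.

\end{document}
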